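# Which cotorsion-free groups have arbitrarily large cellular covers?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Göbel, Rodríguez and Strüngmann proved that a cotorsion-free module $H$ has arbitrarily large cellular covers if it is rigid and has no nonzero homomorphism into an $\aleph_0$-free module. We replace these sufficient conditions by necessary and sufficient ones. Below the first measurable cardinal, $\mathbb Z$ is the only cotorsion-free group with endomorphism ring $\mathbb Z$ that lacks arbitrarily large covers. Without rigidity, we characterize the cotorsion-free groups of size $<\aleph_\omega$ that have arbitrarily large covers, and those of every size if $0^\#$ does not exist. For these groups, one nontrivial cover implies $2^\lambda$ covers of every sufficiently large cardinality $\lambda$.

## 1. Introduction

### Setting

As in [GRS, GT], $R\neq0$ is a commutative ring and $\mathbb S=\{s_n:n<\omega\}$ is a multiplicatively closed subset. The words torsion-free, divisible and pure refer to $\mathbb S$. A module $N$ is *reduced* if $\bigcap_{s\in\mathbb S}sN=0$, and $\widehat N$ denotes its $\mathbb S$-adic completion. It is *cotorsion-free* if it is torsion-free and reduced and $\operatorname{Hom}(\widehat R,N)=0$. We assume that $R$ is cotorsion-free. For abelian groups, $R=\mathbb Z$ and $\mathbb S$ is the set of positive integers.

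Put $q_n=s_0\cdots s_{n-1}$, $Q=\mathbb S^{-1}R$ and $QN=Q\otimes N$. Unadorned $\operatorname{Hom}$, $\operatorname{End}$ and $\otimes$ are taken over $R$.

A homomorphism $\pi:G\to H$ is a *cellular cover* if $\pi_*:\operatorname{End}G\to\operatorname{Hom}(G,H)$ is bijective. Here *cover* means surjective cellular cover, and a cover is *nontrivial* if its kernel is nonzero. The kernel of a cover of a reduced abelian group is always cotorsion-free [BD, FG].

We say that $H$ **has many covers** if, for every sufficiently large cardinal $\lambda$, there are $2^\lambda$ pairwise non-isomorphic modules $G$ of cardinality $\lambda$ admitting a cover $G\to H$ with cotorsion-free kernel.

### Previous results

Farjoun, Göbel, Segev and Shelah [FGSS] constructed groups with arbitrarily large covers. Fuchs and Göbel [FG], with a correction in [RS1], settled rank one. A subring of $\mathbb Q$ has only trivial covers, and every other torsion-free group of rank one has arbitrarily large covers.

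The main theorem of Göbel, Rodríguez and Strüngmann [GRS] is the following.

> Let $H$ be cotorsion-free. Suppose that $\operatorname{End}H=R$ and that $\operatorname{Hom}(H,N)=0$ for every $\aleph_0$-free module $N$. Then $H$ has a cover of cardinality $\kappa^{\aleph_0}$ whenever $\kappa\ge|H|$ and $\kappa^{\aleph_0}>|R|$.

Here *$\aleph_0$-free* means that every finite rank submodule lies in a pure free submodule. Further constructions, including some for $\aleph_1$-free groups, appear in [RS2]. To my knowledge, no characterization like those below was known beyond rank one.

### New results

A cardinal $\kappa$ is *$\omega_1$-strongly compact* if every $\kappa$-complete proper filter extends to a countably complete ultrafilter [BM].

**Theorem A.** *Let $H$ be a cotorsion-free abelian group whose endomorphism ring is a subring of $\mathbb Q$. Suppose that there is no measurable cardinal $\le|H|$ or, more generally, that $|H|^+$ is not $\omega_1$-strongly compact. If $H$ is isomorphic to a subring of $\mathbb Q$, all its covers are trivial. Otherwise $H$ has many covers.*

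So for these groups the second hypothesis of [GRS] can be replaced by the necessary condition $H\not\cong\mathbb Z$. This includes the $\aleph_1$-free groups of infinite rank with endomorphism ring $\mathbb Z$, all of which violate that hypothesis.

The next theorem drops rigidity as well.

**Theorem B.** *Let $H$ be a cotorsion-free $R$-module and $A=\operatorname{End}H$. Suppose that $H$ is generated by fewer than $\aleph_\omega$ elements, or that $0^\#$ does not exist (for example, that $V=L$). The following are equivalent.*

* **(a)** *$H$ has a nontrivial cover with cotorsion-free kernel. (For abelian groups: $H$ has a nontrivial cover.)*
* **(b)** *$H$ has many covers.*
* **(c)** *There is an exact sequence of $A$-modules $0\to C\to E\to H\to0$ such that $C\ne0$ is cotorsion-free, $\operatorname{Hom}_R(H,C)=0$, and every $a\in A$ that lifts to an $R$-linear map $H\to E$ annihilates $C$.*

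*These conditions hold whenever $H\neq0$ and $\operatorname{Hom}(H,A)=0$.*

The condition $\operatorname{Hom}(H,A)=0$ says that $H$ carries no nonzero bilinear multiplication. Thus the last assertion extends the "not a ring" condition of [FG] beyond rank one.

Call a left module $N$ over a ring *$\theta$-free* if every subset of size $<\theta$ lies in a free submodule $F$ with $N/F$ flat. Such modules are flat.

**Theorem C (ZFC).** *Let $H\ne0$ be a cotorsion-free $R$-module of any size, and let $A=\operatorname{End}H$. Suppose that for some integer $k\ge1$ we have $\operatorname{Hom}_R(H,N)=0$ for all $\aleph_k$-free $A$-modules $N$. Then $H$ has many covers.*

Every $\aleph_1$-free $R$-module is $\aleph_0$-free in the sense of [GRS]. Hence the case $A=R$, $k=1$ already includes every module to which their theorem applies.

Our lower bound on $\lambda$ is larger than the bound in [GRS]. Above it, however, every cardinal occurs, including those of countable cofinality. I do not know whether the set-theoretic hypotheses in Theorems A and B can be removed.

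### Method

We take the kernel of an explicit map on a tensor product $X\otimes L$. One term of the map forces homomorphisms defined on the kernel to extend to $X\otimes L$. The other terms eliminate non-scalar endomorphisms. For Theorem A we take $X=H$ itself, which is why no freeness hypothesis is needed.

We use the following standard facts [GT, Chapter 1]. Let $N$ be torsion-free and reduced.

* $\widehat N$ is torsion-free and reduced, and $\widehat N/N$ is torsion-free and divisible. In particular $\widehat N\cap QN=N$.
* If $P/M$ is torsion-free and divisible, every homomorphism $M\to\widehat N$ extends uniquely to $P$.
* Homomorphisms between such completions are $\widehat R$-linear.

## 2. Test modules

The combinatorics in this section is a variant of Shelah's easy black box and its $\aleph_k$-free version [S1]. See also [DHS].

Let $\theta$ be an uncountable cardinal and $\nu$ an infinite cardinal. A **$(\theta,\nu)$-system** is a family of vectors
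$$u_{\eta n}\in\mathbb Z^{(T)}=\bigoplus_{t\in T}\mathbb Ze_t\qquad(\eta\in\mathcal E,\ n<\omega)$$
with the following properties.

* **(S1)** For each $\eta$, the $u_{\eta n}$ have pairwise disjoint supports. We write $[\eta]$ for the union of these supports.
* **(S2)** For every homomorphism $f$ from $\mathbb Z^{(T)}$ to an abelian group of size $\le\nu$, there is $\eta$ with $f(u_{\eta n})=0$ for all $n$.
* **(S3)** Every subset of $\mathcal E$ of size $<\theta$ has a well-ordering with this property: for each member $\eta$ and all large $n$, some $t_{\eta n}\in T$ has coefficient $1$ in $u_{\eta n}$ and lies in no $[\eta']$ with $\eta'<\eta$.

Call $\theta$ **good** if $(\theta,\nu)$-systems exist for all $\nu$.

**Lemma 2.1.** *Each $\aleph_k$ with $1\le k<\omega$ is good. If $0^\#$ does not exist, every uncountable cardinal is good.*

*Proof.* **The cardinal $\aleph_1$.** Let $\kappa=\nu^+$, $\mathcal E=([\kappa]^2)^\omega$ and $T=([\kappa]^2)^{<\omega}\times\kappa$. If $\eta(n)=\{\alpha<\beta\}$, put
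$$u_{\eta n}=e_{(\eta\restriction n,\alpha)}-e_{(\eta\restriction n,\beta)}.$$
Property (S1) is clear. For (S2), choose $\eta(n)$ recursively by the pigeonhole principle. For (S3), use any ordering of type $\le\omega$. A branch eventually differs from each of its finitely many predecessors.

**From $\theta$ to $\theta^+$.** Let $\theta$ be good. Take a $(\theta,\nu)$-system $(T,\mathcal E,u)$ and a $(\theta,\nu^{|\mathcal E|})$-system $(T',\mathcal E',u')$, with $\mathcal E\cap\mathcal E'=\emptyset$. Use the point set $(T\times\mathcal E')\sqcup(\mathcal E\times T')$ and the index set $\mathcal E\times\mathcal E'$. The $n$th vector of $(\eta,\zeta)$ is the copy of $u_{\eta n}$ on $T\times\{\zeta\}$ plus the copy of $u'_{\zeta n}$ on $\{\eta\}\times T'$. Then (S1) holds.

Given $f$, apply (S2) for the second system to $e_{t'}\mapsto(f(e_{(\eta,t')}))_{\eta\in\mathcal E}$ to obtain $\zeta$. Then apply (S2) for the first system to $e_t\mapsto f(e_{(t,\zeta)})$ to obtain $\eta$. The pair $(\eta,\zeta)$ witnesses (S2).

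Given at most $\theta$ pairs, well-order the set of all their entries in type $\le\theta$. Divide the pairs into blocks according to their later entry, and order the blocks by that entry. Each block has size $<\theta$. In a block with later entry $\zeta\in\mathcal E'$, order the pairs $(\eta,\zeta)$ by (S3) for the first system, and use the points $(t_{\eta n},\zeta)$. No pair in an earlier block has $\zeta$ as an entry, so these points are as required. Blocks with later entry in $\mathcal E$ are treated symmetrically. Thus $\theta^+$ is good.

**Without $0^\#$.** Choose a singular strong limit cardinal $\mu>\theta+\nu$ of uncountable cofinality, and put $\kappa=\mu^+$. Jensen's covering theorem gives $2^\mu=\kappa$ and $\square_\mu$ (see [J]). By $\square_\mu$ there is a stationary set $S\subseteq\kappa$ of ordinals of cofinality $\omega$ such that every limit $\beta<\kappa$ has a closed unbounded subset disjoint from $S$. Shelah [S2] proved that $2^\mu=\mu^+$ implies $\diamondsuit$ on every stationary set of ordinals of cofinality different from $\operatorname{cf}\mu$. So we may fix a diamond sequence $(f_\delta:\delta\to\nu)_{\delta\in S}$.

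For $\delta\in S$ choose an increasing cofinal sequence $\delta(0)<\delta(1)<\cdots$, on which $f_\delta$ is constant if this is possible. Let $T=\kappa$, $\mathcal E=S$ and $u_{\delta n}=e_{\delta(2n)}-e_{\delta(2n+1)}$. Property (S1) is clear. Every $f:\kappa\to\nu$ has an unbounded fibre, and some limit point $\delta\in S$ of that fibre satisfies $f\restriction\delta=f_\delta$. This gives (S2).

For (S3), we show by induction on $\beta<\kappa$ that each $S\cap(\alpha,\beta]$ has a well-ordering in which every $[\delta]$ has finite intersection with the union of the earlier sets $[\delta']$. Only limit $\beta$ needs an argument. Choose a continuous increasing sequence $(\gamma_i)$ cofinal in $\beta$, with $\gamma_0=\alpha$ and $\gamma_i\notin S$ for $i>0$. Put $\beta$ first if $\beta\in S$. Follow it by the blocks $S\cap(\gamma_i,\gamma_{i+1}]$ in their natural order, each ordered by the induction hypothesis. For $\delta$ in the $i$th block, both $[\delta]\cap\gamma_i$ and (if $\beta\in S$) $[\delta]\cap[\beta]$ are finite, so this ordering works. ∎

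Given a $(\theta,\nu)$-system, its **test module** $Y$ is the $R$-module with generators $e_t$ $(t\in T)$ and $y_{\eta n}$ $(\eta\in\mathcal E,\ n<\omega)$, and relations
$$y_{\eta n}-s_ny_{\eta,n+1}-u_{\eta n}=0. \tag{1}$$
A set $\Sigma$ of generators is *closed* if, whenever it contains some $y_{\eta n}$, it contains all $y_{\eta m}$ and all $e_t$ with $t\in[\eta]$. Let $Y_\Sigma$ be the module presented by $\Sigma$ and the corresponding relations.

**Lemma 2.2.**

* **(Y1)** *$Y$ is flat and $QY$ is a nonzero free $Q$-module. For closed $\Sigma$, the map $Y_\Sigma\to Y$ is injective with flat cokernel. If $|\Sigma|<\theta$, then $Y_\Sigma$ is free.*
* **(Y2)** *There are homomorphisms $p_t:Y\to R$ $(t\in T)$ such that, for every $Q$-module $D$, the maps $1\otimes p_t$ separate the points of $D\otimes Y$.*
* **(Y3)** *There is an epimorphism $\sigma:Y\to Q$ such that every homomorphism from $Y$ to a reduced module of size $\le\nu$ kills some $y$ with $\sigma(y)=1$.*

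*Proof.* (Y1) In the free module on the $y_{\eta n}$, the elements $y_{\eta n}-s_ny_{\eta,n+1}$ are linearly independent, and the quotient by them is $Q^{(\mathcal E)}$. Hence there is an exact sequence
$$0\to R^{(T)}\to Y\to Q^{(\mathcal E)}\to0.$$
So $Y$ is flat, and the $e_t$ together with the $y_{\eta0}$ form a basis of $QY$. Comparing with the analogous sequence for $Y_\Sigma$, we see that $Y_\Sigma$ embeds in $Y$. The cokernel has a free submodule with $Q$-free quotient, so it is flat.

Suppose $|\Sigma|<\theta$. Apply (S3) to the indices $\eta$ occurring in $\Sigma$, with $t_{\eta n}$ defined for $n\ge n_\eta$. Use the relations with $n<n_\eta$ to eliminate the $y_{\eta n}$ with $n<n_\eta$. Each remaining relation expresses $e_{t_{\eta n}}$ in terms of other generators. By (S1) and (S3), a generator $e_{t_{\eta'm}}$ occurs in this expression only if $\eta'<\eta$. So these relations recursively eliminate all the $e_{t_{\eta n}}$, and the remaining generators form a basis.

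(Y2) Let $p_t$ be the $t$th coordinate on $R^{(T)}$, and put
$$p_t(y_{\eta n})=\sum_{m\ge n}(q_m/q_n)\,p_t(u_{\eta m}).$$
The sum has at most one nonzero term, and the definition respects (1). Consider a nonzero element $z=\sum d_t\otimes e_t+\sum d_\eta\otimes y_{\eta0}$ of $D\otimes Y$. If all $d_\eta$ vanish, some $p_t$ clearly detects $z$. Otherwise order the finitely many $\eta$ with $d_\eta\ne0$ as in (S3), and take the last one. For large $n$ and $t=t_{\eta n}$ we get $(1\otimes p_t)z=q_nd_\eta\ne0$.

(Y3) Put $\sigma(e_t)=0$ and $\sigma(y_{\eta n})=1/q_n$. Given $f$, choose $\eta$ by (S2). Then $f(y_{\eta0})=q_nf(y_{\eta n})$ for all $n$, so $f(y_{\eta0})=0$. ∎

## 3. The main construction

We use the following theorem of Göbel and May.

**Four submodules theorem [GM].** *Let $\Gamma\neq0$ be an algebra over a commutative ring $Q$, and let $\lambda\ge|\Gamma|$ be infinite. The free left $\Gamma$-module of rank $\lambda$ has $\Gamma$-submodules $U_1,\dots,U_4$ such that every $Q$-linear endomorphism preserving all four is multiplication by an element of $\Gamma$.*

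Let $X\ne0$ be a torsion-free reduced module, and put $\Lambda=\operatorname{End}X$ and $\Gamma=Q\Lambda$. Assume we are given the following data.

* **(H1)** A subset $\mathcal B\subseteq X$ that is a basis of $QX$ over $\Gamma$, distinct elements $b_0,\dots,b_6\in\mathcal B$, and a nonempty set $J\subseteq\mathcal B\setminus\{b_0,\dots,b_6\}$.
* **(H2)** A flat module $W\ne0$ such that $QW$ is $Q$-free, $X\otimes W$ is reduced, and every homomorphism $X\to X\otimes W$ is a finite sum of maps $x\mapsto ax\otimes w$ with $a\in\Lambda$ and $w\in W$.

The choice $W=R$ always satisfies (H2).

Fix a good cardinal $\theta$. Choose an infinite $\nu\ge|\operatorname{Hom}(X\otimes W,\widehat N)|$ for both $N=X$ and $N=X\otimes W$. Let $Y$ be the test module of a $(\theta,\nu)$-system. Finally, let $\lambda\ge|X|+|W|+|Y|+|\Lambda|$ be any infinite cardinal. Define
$$L_0=R,\qquad L_n=(W\otimes Y)^{(\lambda)}\ \ (n\ge1),\qquad L=\bigoplus_{n<\omega}L_n,\qquad P=X\otimes L.$$
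Put $V_n=\Gamma\otimes L_n$, $V_{<n}=\bigoplus_{m<n}V_m$ and $V=\Gamma\otimes L$. Both $V$ and the $V_n$ with $n\ge1$ are free $\Gamma$-modules of rank $\lambda$.

Since $L$ is flat, $P$ is torsion-free, and
$$P\subseteq QP=QX\otimes L=V^{(\mathcal B)}.$$
Write $z_b$ for the $b$th component of $z\in V^{(\mathcal B)}$. Write $v[b]$ for the vector with entry $v$ at $b$ and zero elsewhere. Thus $(a\otimes y)[b]=ab\otimes y$ for $a\in\Gamma$ and $y\in L$.

Choose $U_1,\dots,U_4\subseteq V$ by the four submodules theorem. Fix $d\in J$, and let $\Delta\subseteq\lambda$ be a parameter. We choose the following $\Gamma$-linear maps, all zero on $V_0$.

* $\tau:V\to V^{(J)}$. On $V_n$, $n\ge1$, first apply $\sigma$ in each copy of $Y$, obtaining an element of $(\Gamma\otimes W)^{(\lambda)}$. Then apply a fixed epimorphism from this free module onto $V_{<n}^{(J)}$.
* $\rho_i:V\to V$ for $1\le i\le4$, with $\rho_i(V_n)=U_i\cap V_{<n}$. Thus $\rho_i(V)=U_i$.
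* $\rho_5=\rho_5^\Delta:V\to V_0=\Gamma$. It sends the $\alpha$th vector of a fixed basis of $V_1$ to $1$ if $\alpha\in\Delta$, and to $0$ otherwise. It vanishes on $V_n$ for $n\ne1$.

The required epimorphisms exist because their targets have size $\le\lambda$. Only $\rho_5$ depends on $\Delta$.

Define $\chi:V^{(\mathcal B)}\to V^{(J)}$ and a $\Lambda$-module $M=M_\Delta$ by
$$\chi(z)=z|_J-\tau(z_{b_0})-\sum_{i=1}^5\rho_i(z_{b_i})[d],\qquad M=P\cap\ker\chi. \tag{2}$$

**Proposition 3.1.**

1. *$QM$ is a free $\Gamma$-module of rank $\lambda$, and $|M|=\lambda$. The module $M$ embeds in a product of copies of $X$ and $X\otimes W$. The projection $\pi:M\to X\otimes L_0=X$ is onto.*
2. *For $N=X$ and for $N=X\otimes W$, every homomorphism $M\to N$ extends to a homomorphism $P\to N$.*
3. *$\operatorname{End}M_\Delta=\Lambda$, and $\operatorname{Hom}(M_\Delta,M_{\Delta'})=0$ for $\Delta\ne\Delta'$.*

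*Proof.* **(1)** The module $QM=\ker\chi$ is the graph of a $\Gamma$-linear map $V^{(\mathcal B\setminus J)}\to V^{(J)}$. This gives its rank and the cardinality of $M$.

Call a map $p:L\to W_p$ a *coordinate* if it is of one of two kinds:

* the projection onto $L_0$, with $W_p=R$;
* the projection onto one copy of $W\otimes Y$ followed by some $1\otimes p_t$, with $W_p=W$.

By (Y2), the induced maps $p:V\to\Gamma\otimes W_p$ separate points. Hence $P$ embeds in $\prod_p(X\otimes W_p)$.

Since $\sigma(Y)=Q$, the map $\chi$ sends $\Lambda b_0\otimes L_n$ onto $V_{<n}^{(J)}$ for each $n\ge1$. Therefore
$$\chi\Big(X\otimes\bigoplus_{n\ge1}L_n\Big)=V^{(J)}. \tag{3}$$
So every element of $X\otimes L_0$ can be completed to an element of $M$, and $\pi$ is onto.

**(2)** By equation (3), $P/M\cong V^{(J)}$ is torsion-free and divisible. Thus $f:M\to N$ extends to $\widehat f:P\to\widehat N$. We show that $\widehat f(P)\subseteq N$.

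On each copy $c$ of $X\otimes W\otimes Y$ in $P$, the map $\widehat f$ corresponds to a homomorphism $Y\to\operatorname{Hom}(X\otimes W,\widehat N)$. The target is reduced and has size $\le\nu$. By (Y3) there is $y_c\in Y$ with $\sigma(y_c)=1$ such that $\widehat f$ kills $X\otimes W\otimes y_c$ in that copy.

By its definition, $\tau$ maps $\bigoplus_c(\Gamma\otimes W\otimes y_c)$ onto $V^{(J)}$. Hence $\chi(Q\ker\widehat f)=V^{(J)}$, that is, $QP=QM+Q\ker\widehat f$. It follows that $\widehat f(P)\subseteq QN\cap\widehat N=N$.

**(3)** Let $\varphi:M_\Delta\to M_{\Delta'}$ be a homomorphism. We extend all maps $Q$-linearly. For each coordinate $p$, part (2) extends $(1\otimes p)\varphi$ to a map $f_p:P\to X\otimes W_p$.

Fix $y\in L$. By (H2), or by $\operatorname{End}X=\Lambda$ when $W_p=R$, there are finitely many $a_j\in\Lambda$ and $w_j\in W_p$ with $f_p(x\otimes y)=\sum_ja_jx\otimes w_j$ for all $x\in X$. Consequently
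$$f_p\big((a\otimes y)[b]\big)=\Big(\sum_ja_ja\otimes w_j\Big)[b]\qquad(a\in\Gamma,\ b\in\mathcal B).$$
So $f_p$ acts on every component by the same $Q$-linear map $\psi_p:V\to\Gamma\otimes W_p$. In particular,
$$p(\varphi(z)_b)=\psi_p(z_b)\qquad(z\in QM_\Delta,\ b\in\mathcal B). \tag{4}$$

Since $b_6$ does not occur in the definition of $\chi$, every $v[b_6]$ lies in $QM_\Delta$. Define a $Q$-linear map $\psi:V\to V$ by $\psi(v)=\varphi(v[b_6])_{b_6}$. Equation (4) gives $p\psi=\psi_p$ for all $p$. As the coordinates separate points, (4) now becomes
$$\varphi(z)_b=\psi(z_b)\qquad(z\in QM_\Delta,\ b\in\mathcal B). \tag{5}$$

For $1\le i\le4$ and $v\in V$, the vector $v[b_i]+\rho_i(v)[d]$ lies in $QM_\Delta$. Its image lies in $QM_{\Delta'}$, so (5) gives $\psi\rho_i(v)=\rho_i\psi(v)$. Thus $\psi$ preserves $U_i=\rho_i(V)$. By the four submodules theorem, $\psi$ is multiplication by some $a\in\Gamma$. By (5), so is $\varphi$.

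Since $\pi$ is onto, $aX=\pi\varphi(M_\Delta)\subseteq X$. As $\Gamma$ acts faithfully on $QX$, this means $a\in\Lambda$. If $\Delta\ne\Delta'$, the same computation with $i=5$ gives $a\rho_5^\Delta=a\rho_5^{\Delta'}$, and hence $a=0$. Finally, $\Lambda$ acts faithfully on $M_\Delta$ by part (1). ∎

## 4. Almost free modules with prescribed endomorphisms

Realization theorems for almost free modules are known in various settings [DG, GHS, AGS]. We need one for arbitrary cotorsion-free algebras, with control of a quotient. Proposition 3.1 supplies it.

The following lemma is a form of the classical realization theorem [CG]. We include a proof by the usual counting method, because we need the stated basis.

**Lemma 4.1.** *Let $\Lambda\neq0$ be a cotorsion-free $R$-algebra and $\Gamma=Q\Lambda$. There are a cotorsion-free left $\Lambda$-module $X$ with $\operatorname{End}X=\Lambda$ and a $\Gamma$-basis $\mathcal B_0\sqcup J\subseteq X$ of $QX$, with both parts infinite, such that the projection $X\to\Gamma^{(J)}$ is onto and has kernel $B=\Lambda^{(\mathcal B_0)}$.*

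*Proof.* Choose a strong limit cardinal $\mu>|\widehat\Lambda|$ of cofinality $\omega$, so that $\mu^{\aleph_0}=2^\mu$. Let $B$ be the free $\Lambda$-module on $\mathcal B_0=\{e_t:t\in\mu^{<\omega}\}$.

Say that $g\in\widehat B$ is *free over* $Z\subseteq\widehat B$ if no multiple $ag$ with $0\ne a\in\widehat\Lambda$ lies in the $\widehat\Lambda$-span of $Z$. The $2^\mu$ elements $\sum_nq_ne_{\eta\restriction n}$ $(\eta\in\mu^\omega)$ are linearly independent over $\widehat\Lambda$. Hence one of them is free over $Z$ whenever $|Z|<2^\mu$.

An endomorphism of $\widehat B$ is determined on $B$. We can therefore list $\operatorname{End}\widehat B\setminus\Lambda$ as $(\varphi_\alpha)_{\alpha<2^\mu}$. We choose elements $g_\alpha\in\widehat B$ recursively. Put
$$X_\alpha=\widehat B\cap Q\Big(B+\sum_{\beta<\alpha}\Lambda g_\beta\Big),\qquad Z_\alpha=B\cup\{g_\beta,\varphi_\beta(g_\beta):\beta<\alpha\}.$$
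We require that $g_\alpha$ be free over $Z_\alpha$ and that $\varphi_\alpha(g_\alpha)\notin X_{\alpha+1}$.

First, $X_\alpha$ contains no nonzero $\widehat R$-submodule. Indeed, the $e_t$ and $g_\beta$ are independent over $\widehat\Lambda$. Suppose $\widehat Rx\subseteq X_\alpha$. After multiplying by an element of $\mathbb S$, we may assume that $x$ is a $\Lambda$-combination of these elements. Each coefficient $a$ then satisfies $\widehat Ra\subseteq\widehat\Lambda\cap\Gamma=\Lambda$. Since $\Lambda$ is cotorsion-free, $x=0$.

Suppose that no choice of $g_\alpha$ works, and write $\varphi=\varphi_\alpha$. For every $g$ free over $Z_\alpha$ there is then a unique $a_g\in\Gamma$ with
$$\varphi(g)\equiv a_gg\pmod{QX_\alpha}.$$
If $g'$ is free over $Z_\alpha\cup\{g\}$, then $g+g'$ is free over $Z_\alpha$, and comparing coefficients gives $a_g=a_{g+g'}=a_{g'}$. Any two choices of $g$ admit a common such $g'$. So $a_g=a$ is constant.

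Every $x\in\widehat B$ equals $(x+g)-g$ with $g$ free over $Z_\alpha\cup\{x\}$, and both terms are free over $Z_\alpha$. Hence $\varphi(x)\equiv ax$ for all $x$. Choose $s\in\mathbb S$ with $sa\in\Lambda$. The image of $s\varphi-sa$ is an $\widehat R$-submodule of $X_\alpha$, so $s\varphi=sa$. Evaluating at some $e_t$ and using the purity of $B$ gives $a\in\Lambda$. Thus $\varphi\in\Lambda$, a contradiction. So the recursion can be carried out.

Let $X=X_{2^\mu}$ and $J=\{g_\alpha:\alpha<2^\mu\}$. As $X$ contains no nonzero $\widehat R$-submodule, it is cotorsion-free. We have $\varphi_\alpha(g_\alpha)\notin X$: this element is not in $X_{\alpha+1}$, and it belongs to $Z_\beta$ for all $\beta>\alpha$, so no later $g_\beta$ can occur in an expression for it. Every endomorphism of $X$ extends to $\widehat B$, so $\operatorname{End}X=\Lambda$.

Finally, $X\cap QB=B$, and $X/B$ is pure in the divisible module $\widehat B/B$. So $X/B$ is divisible, and it is all of $\Gamma^{(J)}$. ∎

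**Theorem 4.2.** *Let $\Lambda\ne0$ be a cotorsion-free $R$-algebra and let $\theta$ be good. For every sufficiently large $\lambda$ there are cotorsion-free $\Lambda$-modules $M_\Delta$ $(\Delta\subseteq\lambda)$ of cardinality $\lambda$ with these properties:*

* *$\operatorname{End}M_\Delta=\Lambda$, and $\operatorname{Hom}(M_\Delta,M_{\Delta'})=0$ for $\Delta\ne\Delta'$;*
* *$QM_\Delta$ is free of rank $\lambda$ over $Q\Lambda$;*
* *$M_\Delta$ has a nonzero free $\Lambda$-submodule $B$ such that $M_\Delta/B$ is $\theta$-free over $\Lambda$.*

*Proof.* Apply Proposition 3.1 to $X$ and $J$ from Lemma 4.1, with $W=R$ and $b_0,\dots,b_6\in\mathcal B_0$. Only the last property remains to be proved.

Put $P^n=X\otimes\bigoplus_{m<n}L_m$ and $M^n=M\cap P^n$. The maps $\tau$ and $\rho_i$ strictly lower the index $n$. So $\chi(P^n)\subseteq V_{<n}^{(J)}$, and on successive quotients $\chi$ induces the projection in
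$$0\to B\otimes L_n\to X\otimes L_n\to V_n^{(J)}\to0.$$
By induction $\chi(P^n)=V_{<n}^{(J)}$. The snake lemma now gives $M^{n+1}/M^n\cong B\otimes L_n$. Thus $M^1=B$, and each later quotient is a direct sum of copies of $\Lambda\otimes Y$.

In every such copy, lift the generators $e_t,y_{\eta m}$ to $M^{n+1}/B$, and say that they have *level* $n$. These lifts generate $M/B$. Evaluated at the lifts, the left side of each relation (1) is a finite $\Lambda$-combination of generators of lower level. Fix such an expression for every relation.

Take a subset of $M/B$ of size $<\theta$. By closing off in $\omega$ steps, we find a set $\Sigma$ of fewer than $\theta$ generators such that:

* the span $F$ of $\Sigma$ contains the given subset;
* $\Sigma$ meets each copy $c$ in a closed set $\Sigma_c$;
* together with $y_{\eta m}$, the set $\Sigma$ contains all generators in the fixed expression for the corresponding relation.

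Let $F^n$ be the span of the members of $\Sigma$ of level $<n$. Summing over the copies $c$ of level $n$, we obtain maps
$$\bigoplus_c\Lambda\otimes Y_{\Sigma_c}\twoheadrightarrow F^{n+1}/F^n\longrightarrow M^{n+1}/M^n.$$
By (Y1), the left side is free and the composite is injective with flat cokernel. Hence each $F^{n+1}/F^n$ is free, and so $F$ is free. Also $F\cap(M^n/B)=F^n$. Therefore $(M/B)/F$ is the union of a chain whose successive quotients are these flat cokernels, so it is flat. ∎

## 5. Proofs of Theorems B and C

Let $H$ be cotorsion-free and $A=\operatorname{End}H$. Suppose that $0\to C\to E\to H\to0$ satisfies condition (c). Put $\bar A=A/\operatorname{ann}_AC$. As an $R$-module, $\bar A$ embeds in a power of $C$. Consider the cotorsion-free algebra
$$\Lambda=\begin{pmatrix}\bar A&C\\0&R\end{pmatrix}\times(R\ltimes H),$$
where $R\ltimes H$ is $R\oplus H$ with $H^2=0$. Let $\varepsilon$ be the idempotent $\operatorname{diag}(1,0)$ of the first factor, and let $\varepsilon'$ be the identity of the second factor.

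**Proposition 5.1.** *Suppose that $\theta$ is good and that*
$$\operatorname{Hom}(H,\varepsilon N)=0\quad\text{for every $\theta$-free $\Lambda$-module }N. \tag{6}$$
*Then $H$ has many covers.*

*Proof.* Take $M=M_\Delta$ and $B$ from Theorem 4.2, and put $K=\varepsilon M$. This is a cotorsion-free $A$-module with $\operatorname{End}K=\varepsilon\Lambda\varepsilon=\bar A$. It has cardinality $\lambda$, because $\varepsilon\neq0$ and $QM$ is free of rank $\lambda$.

We have $\operatorname{Hom}(K,\varepsilon'M)=\varepsilon'\Lambda\varepsilon=0$, and $\varepsilon'B$ contains a copy of $H$. Therefore
$$\operatorname{Hom}(K,H)=0. \tag{7}$$

The $A$-module $\varepsilon B$ is a direct sum of copies of $\bar A\oplus C$. Identify $C$ with one of these summands $C$. Then $\varepsilon B/C$ embeds in a power of $C$, while $K/\varepsilon B=\varepsilon(M/B)$. From $\operatorname{Hom}(H,C)=0$ and (6) we obtain
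$$\operatorname{Hom}(H,K/C)=0=\operatorname{Hom}(H,K). \tag{8}$$

Let $G$ be the pushout of the $A$-modules $E$ and $K$ over $C$. We get an exact sequence of $A$-modules
$$0\to K\to G\xrightarrow{\pi}H\to0,$$
with $G/E\cong K/C$ and $|G|=\lambda$.

By (7), every map $G\to H$ is $a\pi$ for some $a\in A$. It lifts to multiplication by $a$ on $G$. So $\pi_*$ is onto.

For injectivity we must show that every $f:G\to K$ is zero. The restriction $f|_K$ is multiplication by some $a\in A$. The endomorphism $a-f$ of $G$ kills $K$, so it induces a map $h:H\to G$ with $\pi h=a$. By (8), $h(H)\subseteq E$. Condition (c) now gives $aC=0$, so $a$ is zero in $\bar A$ and $f|_K=0$. Thus $f$ factors through $H$, and $f=0$ by (8). Hence $\pi$ is a cover.

Finally, $K$ is the intersection of the kernels of all maps $G\to H$, so $G$ determines $K$. The modules $\varepsilon M_\Delta$ are pairwise non-isomorphic by Theorem 4.2. This gives $2^\lambda$ non-isomorphic modules $G$. ∎

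**Proof of Theorem B.** The implication (b)⇒(a) is clear.

(a)⇒(c). Let $\pi:G\to H$ be a cover with cotorsion-free kernel $K\ne0$. For $a\in A$, let $a$ act on $G$ as the unique lift of $a\pi$. By uniqueness, $0\to K\to G\to H\to0$ becomes a sequence of $A$-modules. Since $\operatorname{Hom}(G,K)=0$, also $\operatorname{Hom}(H,K)=0$. If $a=\pi h$ for some $h:H\to G$, then the lift of $a\pi$ is $h\pi$, which kills $K$. So this sequence satisfies (c).

(c)⇒(b). By Lemma 2.1 there is a good $\theta$ such that $H$ is generated by fewer than $\theta$ elements. Let $N$ be a $\theta$-free $\Lambda$-module. The image of a map $H\to\varepsilon N$ lies in $\varepsilon F$ for some free submodule $F$. But $\varepsilon F$ embeds in a power of $C$, so the map is zero. Thus (6) holds, and Proposition 5.1 applies.

For the last assertion, suppose that $H\ne0$ and $\operatorname{Hom}(H,A)=0$. Choose an exact sequence
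$$0\to C\to E\to H\to0\quad\text{with $E$ a free $A$-module}. \tag{9}$$
The module $A\subseteq H^H$ is cotorsion-free, hence so is $C$. Since $\operatorname{Hom}(H,E)=0$, we have $C\ne0$ and $\operatorname{Hom}(H,C)=0$, and only the zero endomorphism lifts to $E$. So (9) satisfies (c). ∎

**Proof of Theorem C.** The hypothesis includes $\operatorname{Hom}(H,A)=0$, so the sequence (9) satisfies (c). If $aC=0$, then multiplication by $a$ on $E$ factors through $H$ and therefore vanishes. Thus $\bar A=A$.

We verify (6) for $\theta=\aleph_k$. Make $D=A\oplus E$ an $(A,\Lambda)$-bimodule by letting the second factor of $\Lambda$ act as zero and setting
$$(a,x)\begin{pmatrix}a'&c\\0&r\end{pmatrix}=(aa',\,ac+rx).$$
It is free as a left $A$-module, and it contains $\varepsilon\Lambda=A\oplus C$ as a sub-bimodule.

Let $N$ be an $\aleph_k$-free $\Lambda$-module. Since $N$ is flat, $\varepsilon N=\varepsilon\Lambda\otimes_\Lambda N$ embeds in $D\otimes_\Lambda N$. If $F\subseteq N$ is free with flat quotient, then $D\otimes_\Lambda F$ is a free $A$-submodule of $D\otimes_\Lambda N$ with flat quotient. Every subset of size $<\aleph_k$ lies in such a submodule. Hence $D\otimes_\Lambda N$ is an $\aleph_k$-free $A$-module.

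The hypothesis now gives (6). Lemma 2.1 and Proposition 5.1 finish the proof. ∎

## 6. Proof of Theorem A

Suppose first that there is no measurable cardinal $\le|H|$. Then $|H|^+$ carries no nonprincipal countably complete ultrafilter. The filter of co-bounded subsets of $|H|^+$ therefore shows that $|H|^+$ is not $\omega_1$-strongly compact. So it suffices to work under the more general hypothesis.

Let $A=\operatorname{End}H$. Since $H$ is reduced, $A$ is a proper subring of $\mathbb Q$.

If $H$ is isomorphic to a subring of $\mathbb Q$, then $H\cong A$. Any cover $G\to H$ is $A$-linear, as in the proof of (a)⇒(c), and so it splits. Its kernel $K$ is then a summand of $G$ with $\operatorname{Hom}(G,K)=0$. Hence $K=0$.

Now assume $H\not\cong A$. A nonzero homomorphism $H\to A$ would be $A$-linear with image isomorphic to $A$, and so would split over its image. Since $H$ is indecomposable, it follows that $\operatorname{Hom}(H,A)=0$. If $H$ has finite rank, Theorem B applies.

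So let $H$ have infinite rank. We apply Section 3 with
$$X=H,\qquad\Lambda=A,\qquad\Gamma=\mathbb Q,\qquad\theta=\aleph_1.$$
Any maximal independent subset of $H$ provides the data for (H1).

Choose an $|H|^+$-complete proper filter $\mathcal F$ on a set $I$ that lies in no countably complete ultrafilter. Let $W=\mathbb Z^I/\mathcal F$ be the reduced power. It is a nonzero torsion-free group, so it is flat.

**Claim 1.** $\operatorname{Hom}(W,A)=0$.

This is a standard argument (compare [BM]). The group $A$ is countable, reduced and torsion-free, hence slender. By the Łoś–Eda theorem [EM, Chapter III], every nonzero homomorphism $\mathbb Z^I\to A$ has the form
$$x\longmapsto\sum_{j=1}^m\big(\lim\nolimits_{\mathcal U_j}x\big)c_j.$$
Here the $\mathcal U_j$ are distinct countably complete ultrafilters, possibly principal, the $c_j\in A$ are nonzero, and $\lim_{\mathcal U}x$ is the value that $x$ takes on a set in $\mathcal U$.

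Since $\mathcal F\not\subseteq\mathcal U_1$, some set in $\mathcal U_1$ has its complement in $\mathcal F$. After shrinking it, we may assume that it lies in no other $\mathcal U_j$. Its characteristic function is zero in $W$ but is mapped to $c_1\neq0$. So the homomorphism does not factor through $W$.

**Claim 2.** *$W$ satisfies (H2).*

A finitely generated subgroup $H_0\subseteq H$ is free, so $H_0\otimes W=H_0^I/\mathcal F$. Passing to the directed union gives
$$H\otimes W=\bigcup_{H_0}H_0^I/\mathcal F\ \subseteq\ H^I/\mathcal F.$$
The group on the right is reduced, because $H$ is reduced and $\mathcal F$ is countably complete.

Let $g:H\to H\otimes W$ be a homomorphism. Choose a representative $(g_i(x))_{i\in I}$ of each $g(x)$. By $|H|^+$-completeness, $g_i$ is additive for $\mathcal F$-almost all $i$. For these $i$, it is multiplication by some $a_i\in A$.

Fix $0\ne x_0\in H$. There is a finitely generated $H_0$ such that $a_ix_0\in H_0$ for almost all $i$. The set $\{a'\in A:a'x_0\in H_0\}$ is a finitely generated subgroup of $\mathbb Q$, so it equals $\mathbb Za$ for some $a\in A$. Thus $a_i=n_ia$ for almost all $i$, with $n_i\in\mathbb Z$. If $w\in W$ is the class of $(n_i)_i$, then $g(x)=ax\otimes w$ for all $x$. This proves Claim 2.

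For sufficiently large $\lambda$ and $\Delta\subseteq\lambda$, let $G=M_\Delta$ and $\pi:G\to H$ be given by Proposition 3.1. Then $\pi$ is onto, $|G|=\lambda$ and $\operatorname{End}G=A$. Every homomorphism $G\to H$ extends to
$$P=H\oplus\bigoplus_{n\ge1}(H\otimes W\otimes Y)^{(\lambda)}.$$
By Claim 1,
$$\operatorname{Hom}(H\otimes W\otimes Y,H)\cong\operatorname{Hom}\big(Y,\operatorname{Hom}(W,A)\big)=0.$$
Hence $\operatorname{Hom}(G,H)=A\pi$. The map $\pi_*$ is therefore the bijection $a\mapsto a\pi$, and $\pi$ is a cover. Its kernel is cotorsion-free because $H$ is reduced. By Proposition 3.1(3), the $2^\lambda$ groups $M_\Delta$ are pairwise non-isomorphic. ∎
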